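\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bF}{\mathbb{F}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\kb}{\bar{k}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\si}{\sigma}\newcommand{\ta}{\tau}\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\title[Three-dimensional quasi-monomial group actions]
{Rationality problem of three-dimensional quasi-monomial group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k$ be a field of characteristic not two, and let a finite group $G$ act on $K(x,y,z)$
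by quasi-monomial automorphisms with $K^G=k$. The coefficients and the action on $K$ are
arbitrary. We prove that, outside two explicit families of actions, $K(x,y,z)^G$ is rational
over $k$ if and only if it is retract rational, if and only if it is unirational and its
flabby class is invertible. This extends the theorem of Hoshi, Kitayama and Yamasaki on
monomial actions and the theorem of Kunyavski\u\i\ on algebraic tori. No monomial or purely
quasi-monomial action belongs to the two families. For these families, the last condition is
shown to imply rationality over a cubic extension of $k$, and the problem over $k$ is left
open. When the kernel of the action on $K$ is $\{\pm I_3\}$, the invertibility of the flabby
class is decided by a Galois module of order $16$.
\end{abstract}

\maketitle

\section{Introduction}\label{seintro}

Let $k$ be a field with char $k\neq 2$ and $K/k$ a finite Galois extension. An action of a
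finite group $G$ on $K(x_1,\ldots,x_n)$ is called {\it quasi-monomial} \cite{HKK14} if $G$
preserves $K$, $K^G=k$ and
\[
\si(x_j)=c_j(\si)\prod_{i=1}^n x_i^{a_{i,j}},\qquad
[a_{i,j}]\in\GL(n,\bZ),\quad c_j(\si)\in K^\times
\]
for all $\si\in G$. It is {\it monomial} if $K=k$, and {\it purely quasi-monomial} if all the
$c_j(\si)$ are $1$. We take $n=3$ and ask when
\[
F:=K(x,y,z)^G
\]
is rational over $k$. By \cite[Proposition 1.12]{HKK14} we may suppose
$G\subset\GL(3,\bZ)$. The $73$ conjugacy classes of such groups are labelled $G_{i,j,l}$ as in
\cite{BBNWZ78}, \cite{HKY11}. We denote by $H$ the kernel of the action of $G$ on $K$. The
following is known in the extreme cases $H=G$ and $H=1$.

\begin{theorem}[Hoshi-Kitayama-Yamasaki {\cite[Theorem 1.6]{HKY11}}]\label{thHKY}
For a monomial action, $F$ is rational over $k$ unless $G$ is conjugate to
$G_{7,1,1}\cong\mathcal{A}_4$ or to one of the eight $2$-groups
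\[
G_{1,2,1},\ G_{2,3,1},\ G_{3,1,1},\ G_{3,3,1},\ G_{4,2,1},\ G_{4,2,2},\ G_{4,3,1},\ G_{4,4,1}.
\]
\end{theorem}

These eight groups do give non-rational fields, and they were settled by Saltman
\cite{Sal00}, Kang and Yamasaki (see \cite{Yam12}).

\begin{theorem}[Kunyavski\u\i\ \cite{Kun87}, see also \cite{Sal84}, \cite{HY17}]\label{thKun}
A three-dimensional $k$-torus is rational over $k$ if and only if the flabby class of its
character lattice is invertible. This fails for exactly $15$ of the $73$ classes.
\end{theorem}

For general $H$, Hoshi and Kitayama \cite{HK20} treated the purely quasi-monomial actions,
apart from some cases with $G=G_{7,j,3}$. In dimension two, arbitrary coefficients are studied
in \cite{HK}.

In this paper both $H$ and the coefficients are arbitrary. Let $\kb\supset K$ be a separable
closure of $k$. Take a smooth $k$-variety $U$ with $k(U)=F$ and $\Pic\,U_{\kb}=0$, and let
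$\rho(F)$ be the flabby class of the Galois lattice $\kb[U]^\times/\kb^\times$. This classical
birational invariant is recalled in Section \ref{sepre}. Our main result is the following.

\begin{theorem}\label{thmain}
Let $k$ be a field with {\rm char} $k\neq 2$, and let a finite subgroup $G$ of $\GL(3,\bZ)$
act on $K(x,y,z)$ quasi-monomially. Assume that the action is not of type {\rm (E1)} or
{\rm (E2)} below. Then the following are equivalent:\\
{\rm (i)} $F$ is rational over $k$;\\
{\rm (ii)} $F$ is stably rational over $k$;\\
{\rm (iii)} $F$ is retract rational over $k$;\\
{\rm (iv)} $F$ is unirational over $k$ and $\rho(F)$ is invertible.
\end{theorem}

Put $\cG:=\Gal(\kb(x,y,z)/F)$. By a {\it monomial} we mean an element $cx^ly^mz^n$ with
$c\in\kb^\times$. The two {\it exceptional} types are as follows.

\smallskip
(E1) $H=\{\pm I_3\}$ and $G=G_{7,2,3}$ or $G_{7,5,3}$. The monomials are generated, up to
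constants, by four monomials with $x_1x_2x_3x_4=-1$, and $\cG$ permutes the set
$\{x_1^{\pm1},\ldots,x_4^{\pm1}\}$.

(E2) $H=G_{3,1,1}$ and $G=G_{7,3,1}$, $G_{7,4,1}$ or $G_{7,5,1}$. There is a basis $x_i$,
$i\in\bZ/3\bZ$, of the monomials modulo constants with the following property. Write
$x_i^{\pm1}=p_{i-1}\pm\sqrt{-1}\,q_{i+1}$. Then each involution of $H$ changes the signs of two
of the pairs $(p_i,q_i)$, and $\cG$ acts on the $p_i,q_i$ through the group generated by $H$,
$(p_i,q_i)\mapsto(p_{i+1},q_{i+1})$ and $(p_i,q_i)\mapsto(q_{-i},-p_{-i})$.
\smallskip

Thus only five pairs $(G,H)$ are concerned, and only for special coefficients. A monomial or
purely quasi-monomial action is never exceptional. We have not been able to decide whether
(iv) implies (i), or even (iii), for the exceptional actions.

The proof is constructive. Its central case is $H=\{\pm I_3\}$, where we obtain the following
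extension of Saltman's theorem \cite{Sal00}.

\begin{theorem}\label{thpm}
Suppose that $H=\langle\iota\rangle$ with $\iota=-I_3$. Let $A\cong\bF_2^4$ be the group of the
monomials $u$ with $\iota(u)=1/u$, modulo the squares of such monomials. Let $\Delta$ be a Sylow
$2$-subgroup of the image of $\cG$ in $\GL(A)$. Then $\rho(F)$ is invertible if and only if the
$\bF_2[\Delta]$-module $A$ is a permutation module or has a one-dimensional direct summand.
\end{theorem}

In the case (E1), $A$ is a permutation module, so $\rho(F)$ gives no obstruction. For an
exceptional action, a Sylow $2$-subgroup of $G$ contains $H$ and has index $3$. Applying
Theorem \ref{thmain} to this subgroup, we get a statement which covers every action.

\begin{corollary}
If a three-dimensional quasi-monomial action satisfies {\rm (iv)}, then $F\otimes_kk'$ is
rational over $k'$ for some extension $k'/k$ of degree $1$ or $3$.
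\end{corollary}

The proof also shows that $G_{7,1,1}$ need not be excluded in Theorem \ref{thHKY}
(Remark \ref{remA4}).

Section \ref{senot} fixes the notation. Section \ref{sepre} contains the general lemmas and
sets up an induction on $|H|$. Section \ref{sepm} treats $H=\{\pm I_3\}$. The $2$-groups are
treated in Section \ref{se2}, the groups with a normal subgroup of order $3$ in Section
\ref{se56}, and the groups $G_{7,j,l}$ in Sections \ref{se71} and \ref{se73}.

\section{Notation}\label{senot}

We work over $\kb$. From now on, an {\it action} is a continuous faithful quasi-monomial action
on $L=\kb(x,y,z)$ of an extension
\[
1\to H\to\cG\to\Gal(\kb/k)\to1
\]
with $H$ finite. We put $F=L^{\cG}$ and $T=\mathrm{Spec}\,\kb[x^{\pm1},y^{\pm1},z^{\pm1}]$. We
write $M$ for the lattice of monomials modulo constants and $G$ for the image of $\cG$ in
$\GL(M)$, and we call $H$ the {\it kernel}. The action is {\it reduced} if $H\to G$ is injective.
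The elements of $H$ which are trivial on $M$ act diagonally, so their fixed field is generated by
three monomials. This gives the {\it reduction} of an action, which has the same field $F$.

A {\it frame} is a basis $x_1,x_2,x_3$ of monomials such that every element of $\cG$ sends each
$x_i$ to some $cx_j^{\pm1}$. Indices of triples are read modulo $3$. The four maximal finite
subgroups of $\GL(3,\bZ)$ act on the following lattices:
\begin{align*}
G_{7,5,1}&:\ M_1=\bZ^3\quad\text{(signed permutations)},\\
G_{7,5,2}&:\ M_2=\{m\in M_1 : \textstyle\sum m_i\text{ is even}\}
\cong\{m\in\bZ^4 : \sum m_i=0\},\\
G_{7,5,3}&:\ M_3=\bZ^4/\bZ(1,1,1,1),\\
G_{6,7,1}&:\ M_6=\bZ^3/\bZ(1,1,1)\oplus\bZ.
\end{align*}
By the list in \cite[Section 2]{HKY11}, one of the following holds up to conjugacy.
\begin{itemize}
\item $G$ is a $2$-group contained in $G_{7,5,1}$ or in $G_{7,5,2}$.
\item $G$ has a normal subgroup of order $3$. It is contained in
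$G_{5,5,1}=\mathcal{S}_3\times\{\pm I_3\}\subset G_{7,5,1}$ or in $G_{6,7,1}$.
\item $G=G_{7,j,l}$ acts on $M_l$ and
$\mathcal{A}_4\subset G\subset\mathcal{S}_4\times\{\pm I_3\}$. We write $V$ for the Klein
subgroup of $\mathcal{A}_4$.
\end{itemize}

Suppose that $M$ has index $2$ in a $G$-lattice $\widetilde M$. Adjoining the square root of a
monomial, we get an action with lattice $\widetilde M$ and the same field $F$. Its kernel has
order $2|H|$ and contains the central sign change $s$ with fixed field $L$. We call this
{\it passing to $\widetilde M$}.

For $G=G_{7,j,l}$, an exceptional action never has the following property:
\begin{itemize}
\item[$(*)$] $\cG$ permutes a set of monomials $\{y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}\}$, where the
$y_i$ generate the sublattices fixed by the three involutions of $V$.
\end{itemize}
Indeed, in (E1) one $y_i^{\pm1}$ would be $\pm x_1x_2$, and an element over $-(13)(24)$ sends
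$x_1x_2$ to $1/(x_3x_4)=-x_1x_2$. In (E2), an element of $H$ sends $x_1$ to $-x_1$.

\section{Preliminaries}\label{sepre}

\subsection{Rationality criteria}

Every Galois lattice $\Lambda$ has a resolution $0\to\Lambda\to P\to I\to0$ with $P$ a
permutation lattice and $I$ flabby. The class of $I$ modulo permutation summands is the
{\it flabby class} of $\Lambda$. It is {\it invertible} if $I$ is a direct summand of a
permutation lattice. We use the following standard facts (\cite{EM75}, \cite{CS77},
\cite[Chapter 2]{Lor05}). The flabby class is additive. It is the same for
$\Lambda\subset\Lambda'$ if $\Lambda'/\Lambda$ is a permutation lattice. Its invertibility can
be tested on Sylow subgroups, and always holds for a cyclic group.

\begin{lemma}\label{lemrho}
The class $\rho(F)$ is well defined, and each of {\rm (ii)} and {\rm (iii)} implies {\rm (iv)}.
\end{lemma}
\begin{proof}
Let $T^0\subset T$ be the locus where $H$ acts freely. The group
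$\Pic(T^0/H)=H^1(H,\kb[T^0]^\times)$ is finite, so we obtain a suitable $U$ by removing
finitely many divisors. Put $\Lambda_U=\kb[U]^\times/\kb^\times$. For an open $U'\subset U$, the
quotient $\Lambda_{U'}/\Lambda_U$ is the permutation lattice of the removed divisors. Also
$\Lambda_{U\times\mathbb{A}^n}=\Lambda_U$. Hence $\rho(F)$ is a stable birational invariant, and
(ii) implies (iv). Condition (iii) means that, for a small $U$, the identity of $U$ factors
through an open subset $W$ of an affine space. Then $U$ is unirational and $\Lambda_U$ is a
direct summand of the permutation lattice $\Lambda_W$.
\end{proof}

\begin{lemma}\label{lemform}
Let $F$ be unirational over $k$. Then $F$ is rational over $k$ if it is the function field of a
$k$-form of a smooth quadric or of a product of projective spaces. The same holds if $H=1$ and
$\rho(F)$ is invertible.
\end{lemma}
\begin{proof}
The forms in question have a $k$-point by the Lang-Nishimura lemma. So they are isotropic
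quadrics or products of Weil restrictions of projective spaces. If $H=1$, then $F$ is the
function field of a torsor under a torus. The torsor has a $k$-point, by unirationality if $k$
is infinite and by Lang's theorem if $k$ is finite. Now apply Theorem \ref{thKun}.
\end{proof}

It remains to prove (iv) $\Rightarrow$ (i) for reduced non-exceptional actions. We use
induction on $|H|$, starting from Lemma \ref{lemform}. In each case we either prove
rationality directly, or exhibit $F$ as the fixed field of an action which has a smaller kernel
and whose reduction is not exceptional. Non-exceptionality is automatic if the new group $G$ is
a $2$-group or is reducible over $\mathbb{Q}$.

\begin{lemma}\label{lemQ}
Let $N\subset H$ be normal in $\cG$. Suppose that $L^N=\kb(w_1,\ldots,w_4)$ with
$q(w_1,\ldots,w_4)=1$, where $q$ is a non-degenerate quadratic form. Suppose that $\cG$ permutes
the lines $\kb w_i$ through a $2$-group, and that $H/N$ is a $2$-group on which $\cG$ acts by
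conjugation through a $2$-group. If $N=H$, then $F$ is the function field of a form of a smooth
quadric. Otherwise $F$ is the fixed field of an action whose kernel has order $|H/N|/2$ and whose
group $G$ is a $2$-group.
\end{lemma}
\begin{proof}
The case $N=H$ is clear. Otherwise take an involution $h\in H/N$ which is central in $\cG/N$.
Among the elements $w_i\pm h(w_i)$ choose a basis $u_a,v_b$ of $\sum\kb w_i$ with $h(u_a)=u_a$ and
$h(v_b)=-v_b$. The group $\cG$ permutes this basis up to constants. The relation becomes
$q_+(u)+q_-(v)=1$, so $v_1^2$ is a rational function of the $u_a$ and the $v_b/v_1$, $b\neq1$.
These three elements therefore generate the fixed field of $h$.
\end{proof}

The next lemma is an affine version of the construction used by Kuznetsov and Prokhorov
\cite[Proposition 4.3]{KuP} for Fano threefolds of type $\mathsf{X}_{(2,2,2)}$.

\begin{lemma}\label{lemKP}
Let $\langle\ ,\ \rangle$ be a bilinear form on $\kb^2$ such that the quadratic form
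$\langle w,w\rangle$ is non-degenerate. Suppose that $L^H$ is generated by the coordinates of
three vectors $w_i$ with $\langle w_i,w_{i+1}\rangle=1$. Suppose that each element of $\cG$ acts
by $w_i\mapsto Bw_{\pi(i)}$ with $B\in\GL(2,\kb)$, $\pi\in\mathcal{S}_3$. Assume that the
resulting threefold $X\subset\mathbb{A}^6$ satisfies $X=-X$ and contains the conic
$w_1=w_2=w_3$, $\langle w_1,w_1\rangle=1$. If $F$ is unirational over $k$, then it is rational
over $k$.
\end{lemma}
\begin{proof}
The variety $X$ descends to a model of $F$, and this model has a $k$-point $(o_i)$. If $k$ is
finite, we find such a point on the conic. The vectors $d_i=w_i-o_i$ transform like the $w_i$, so
their directions give a rational map to a $k$-form of $(\bP^1)^3$. A point $(o_i+d_i/t_i)$
satisfies the three equations if and only if
\[
t_i\langle o_i,d_{i+1}\rangle+t_{i+1}\langle d_i,o_{i+1}\rangle+\langle d_i,d_{i+1}\rangle=0
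\qquad(i\in\bZ/3\bZ).
\]
This system is linear in the $t_i$, with determinant
$\prod\langle o_i,d_{i+1}\rangle+\prod\langle d_i,o_{i+1}\rangle$. At the point $(-o_i)$ of $X$
the determinant is $-16\neq0$. Hence the $w_i$ are rational functions of the directions, and the
map is birational. Apply Lemma \ref{lemform}.
\end{proof}

\subsection{Explicit transcendental bases}

The following substitution is used repeatedly in \cite{HKY11} and \cite{Yam12}.

\begin{lemma}\label{lemCay}
Let $x_1,x_2,x_3$ be a frame. Let $N\subset H$ be a normal subgroup of $\cG$ which preserves each
$\kb(x_i)$. Whenever $N$ induces on $\kb(x_i)$ the group $\{1,\ x_i\mapsto a_i/x_i\}$, replace
$x_i$ by $(x_i-\sqrt{a_i})/(x_i+\sqrt{a_i})$. The result is a frame of a new action. The group $N$
multiplies the replaced variables by signs, and $\cG$ acts on them by $x_i\mapsto\pm x_j^{\pm1}$.
\end{lemma}
\begin{proof}
Rescale so that $a_i=1$. By normality, $\cG$ acts on these variables by $x_i\mapsto\pm x_j^{\pm1}$.
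The substitution interchanges the maps $x\mapsto-x$ and $x\mapsto1/x$.
\end{proof}

\begin{lemma}\label{lemconic}
Let a Klein group $\{1,g_1,g_2,g_3\}$ act faithfully on $\bP^1_{\kb}$. Then $\bP^1$ can be
identified with the conic $c_1^2+c_2^2+c_3^2=0$ so that $g_j$ changes the sign of $c_j$ only.
The $c_j$ are unique up to signs and a common factor. Hence a semilinear isomorphism between two
such lines which is compatible with the groups acts on the $c_j$ by a signed permutation.
\end{lemma}
\begin{proof}
The $c_j$ are the binary quadratic forms vanishing at the fixed points of $g_j$, scaled so that
the relation holds.
\end{proof}

Let $\si:x_i\mapsto x_{i+1}$ act on $\kb(x_1,x_2,x_3)$, and let $e_1,e_2,e_3$ be the elementary
symmetric functions. The triples $(1)_i$, $(x_i)_i$, $(x_{i+1})_i$ are linearly independent, so
the equations
\begin{equation}\label{eqMas}
x_ix_{i+1}=ax_i+bx_{i+1}-w\qquad(i\in\bZ/3\bZ)
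\end{equation}
define $\si$-invariants $a,b,w$.

\begin{lemma}[Masuda \cite{Mas55}, see {\cite[Lemmas 3.5, 3.6 and Subsection 12.2]{HKY11}}]
\label{lemMas}
We have $w=a^2-ab+b^2$ and $e_3=abe_1-(a+b)w$. The fixed field of $\si$ is
$\kb(a,b,e_1)=\kb(a,b,e_3)$. If $e_3$ is specialized to a non-zero constant, the fixed field is
$\kb(a,b)$.
\end{lemma}

By (\ref{eqMas}), $a$ and $b$ are homogeneous of degree one and a transposition interchanges
them. The map $x_i\mapsto1/x_i$ sends $(a,b)$ to $(b/w,a/w)$.

\begin{lemma}\label{lemhex}
Let $x_1x_2x_3=1$ and $s_i=x_i-1/x_i$. Put $a_0=s_1+s_2+s_3$ and $a_i=2s_i-a_0$ for $i=1,2,3$.
Then
\[
a_0+a_1+a_2+a_3=0,\qquad a_0a_1a_2a_3=(s_1s_2s_3)^2,
\]
and the fixed field of $x_i\mapsto1/x_i$ is $\kb(s_1/s_3,s_2/s_3)$.
\end{lemma}
\begin{proof}
The $a_j$ are the four products $\prod(\ep_ix_i-1)$ with $\ep_i=\pm1$ and $\ep_1\ep_2\ep_3=1$,
which gives the identities. The $s_i$ generate the whole field, because
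$x_3+1/x_3=(s_3^2-s_1^2-s_2^2)/(s_1s_2)$. The second identity expresses $s_3^2$ in terms of the
ratios $s_i/s_3$.
\end{proof}

\section{The case of $H=\{\pm I_3\}$}\label{sepm}

Let $\iota$, $A$, $\Delta$ be as in Theorem \ref{thpm}, and let $\Gamma$ be the image of $\cG$ in
$\GL(A)$. We have $A/\{\pm1\}=M/2M$. Evaluation identifies the set $\Sigma$ of the eight fixed
points of $\iota$ on $T$ with the set of linear forms on $A$ which do not vanish on the monomial
$-1$.

\subsection{The module $A$}\label{subseA}

The variety $(T\setminus\Sigma)/H$ is smooth and has only constant units. Its Picard group is
$H^1(H,\kb[T]^\times)=A$. Removing divisors which generate $A$, we get
\begin{equation}\label{eqA}
0\to\Lambda_U\to P'\to A\to0
\end{equation}
with $P'$ a permutation lattice.

Suppose that $\rho(F)$ is invertible, and take $0\to\Lambda_U\to P\to I\to0$ with $I$ invertible.
Every extension of $I$ by $P'$ splits, so the push-out gives $0\to P\to P'\oplus I\to A\to0$. Take
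the invariants of the subgroup acting trivially on $A$. This preserves exactness, because $H^1$
of a permutation lattice vanishes. Then restrict to $\Delta$ and tensor with $\bZ_2$. A direct
summand of a permutation $\bZ_2[\Delta]$-lattice is a permutation lattice, so we obtain
\begin{equation}\label{eqPJ}
0\to P\to J\to A\to0
\end{equation}
with permutation $\bZ_2[\Delta]$-lattices $P$ and $J$. Part (b) below adapts the parity argument
of \cite{Sal00} and \cite{Yam12}.

\begin{lemma}\label{lemA}
Let $\Delta\subset\GL(A)$ be a $2$-group for which a sequence {\rm (\ref{eqPJ})} exists.\\
{\rm (a)} Two distinct involutions of $\Delta$ do not have the same two-dimensional fixed space.\\
{\rm (b)} No subgroup of $\Delta$ acts simply transitively on the complement of a hyperplane of
$A$ or of $A^*$.\\
{\rm (c)} The group $\Delta$ has order at most $4$ or is dihedral of order $8$. The module $A$ is
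a permutation module or has a one-dimensional direct summand.
\end{lemma}
\begin{proof}
(a) Suppose that $\si\neq\ta$ have the same fixed plane $B$. Then $B=(\si-1)A=(\ta-1)A$, and
$E=\langle\si,\ta\rangle$ is a Klein group. Take $0\neq b\in(\si\ta-1)A$. The homomorphism $E\to B$
with $\si\mapsto0$, $\ta\mapsto b$ gives a non-zero class of $H^1(E,A)$ which vanishes on every
cyclic subgroup. But $H^1(E,A)$ embeds in $H^2(E,P)$. The latter is a sum of character groups of
subgroups of $E$, so it contains no such class.

(b) The dual sequence $0\to J^*\to P^*\to A^*\to0$ has the same form, so it suffices to treat $A$.
Here $J^*\subset P^*\subset\frac12J^*$, and $\psi\in P^*$ maps to the form induced by $2\psi$
modulo $2$. Suppose that $D$ is simply transitive on $S=\{\ep=1\}$, where $\ep\in A^*$. The basis
vectors of $J$ which map into $S$ form free $D$-orbits. Choose one vector in each orbit, and let
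$\phi\in J^*$ be the sum of their dual vectors. Then $\psi=\frac12\sum_{\delta\in D}\delta\phi$
lies in $P^*$ and maps to $\ep$.

Expand $\psi$ in the permutation basis of $P^*$. Since $\phi\in P^*$, the coefficient on an orbit
with stabilizer $D'$ is even if $|D'|\geq4$. So $\ep$ is a sum of forms
$\sum_{\delta\in D/D'}\delta f$ with $f\in(A^*)^{D'}$ and $|D'|\leq2$. At a point of $S$, such a
form takes the value $\#\{v\in S : f(v)=1\}/|D'|$ modulo $2$. The numerator is $0$, $4$ or $8$.
Hence $\ep$ vanishes on $S$, a contradiction.

(c) Consider first a Klein subgroup $E=\langle\si,\ta\rangle$. If $(\si-1)(\ta-1)\neq0$, then $A$
is free over $E$. Otherwise every involution of $E$ which is not a transvection has the fixed
plane $A^E$. By (a), $E$ is then generated by two transvections $1+u\otimes f$ and
$1+u'\otimes f'$. If $u\neq u'$ and $f\neq f'$, then $A$ is a sum of two permutation modules of
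dimension $2$, and we call $E$ {\it split}. In the remaining case all three involutions are
transvections, and $A$ has a one-dimensional summand.

Suppose that $D\subset\Delta$ is abelian of order $8$. As $\GL(4,\bF_2)$ has no element of order
$8$, $D$ contains a Klein group $E$. If $A$ is free over $E$, then $D=\bF_2[E]^\times$, and the
elements $\si$ and $1+(\si-1)\ta$ contradict (a). If $E$ is split, then $D$ fixes $u,u',f,f'$. So
$D-1$ is a three-dimensional space of maps $A/B\to B$, where $B=\langle u,u'\rangle$. The
determinant is a non-zero quadratic function on this space. It is non-zero at an even number of
points, again contradicting (a). Hence all the involutions of $D$ are transvections. They have a
common $f$ or a common $u$, so $D$ acts freely on the complement of a hyperplane of $A$ or of
$A^*$. This contradicts (b).

A quaternion subgroup whose involution is a transvection also contradicts (b). In any other
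quaternion subgroup, each element of order $4$ would be a single Jordan block. This cannot hold
for three unitriangular matrices $\si,\ta,\si\ta$ over $\bF_2$. Every group of order $16$ has an
abelian subgroup of order $8$, so the first assertion follows.

The second assertion is clear for cyclic groups, and was seen above for Klein groups. Let
$\Delta$ be dihedral of order $8$, generated by involutions $\si,\ta$, and put $\zeta=(\si\ta)^2$.
Suppose that $\zeta$ is a transvection. Since $\si$ is conjugate to $\si\zeta$, our description of
the Klein subgroups shows that $\si$ is a transvection, and so is $\ta$. They do not commute, so
some fixed vector lies outside $(\si-1)A+(\ta-1)A$. This vector spans a direct summand.

If $\zeta$ is not a transvection, then $\si\ta$ is a single Jordan block. In a triangularizing
basis $v_1,\ldots,v_4$ we may suppose that $\si$ and $\ta$ have superdiagonals $(1,0,1)$ and
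$(0,1,0)$. Both $\ta$ and $\zeta$ fix $v_1,v_2$, so $\ta$ is a transvection by (a). It moves $v_3$,
so it fixes a vector outside $\langle v_1,v_2,v_3\rangle$. This vector generates $A$, and
$A\cong\bF_2[\Delta/\langle\ta\rangle]$.
\end{proof}

In the next three subsections we assume (iv). By (b) and (c), $\Gamma$ is not transitive on the
complement of an invariant hyperplane of $A$ or of $A^*$. In particular it is not transitive on
$\Sigma$.

\subsection{The cases of $M_1$ and $M_6$}

If $G\subset G_{7,5,1}$, then Lemma \ref{lemCay} makes $\iota$ diagonal. The reduction has
trivial kernel, and we are done.

Let $M=M_6$ and $3\mid|G|$. Take monomials $x_1,x_2,x_3,z$ inverted by $\iota$ with $x_1x_2x_3=1$,
and put $\zeta=(z-1)/(z+1)$. We have $\Sigma=\Sigma'\times\Sigma''$ with $|\Sigma'|=4$ and
$|\Sigma''|=2$. We use the notation of Lemma \ref{lemhex}.

Suppose that $\Gamma$ fixes a point of $\Sigma'$. We may take it to be $(1,1,1)$. Then $\cG$
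permutes up to sign the five functions
\[
y_i=\frac1{a_i}\quad(i=1,2,3),\qquad b_\pm=\frac{\zeta^{\pm1}s_1s_2s_3}{a_1a_2a_3}.
\]
Their ratios generate $L^H$, and $b_+b_-+y_1y_2+y_2y_3+y_3y_1=0$. This is a smooth quadric, so
$F$ is rational by Lemma \ref{lemform}.

Otherwise $\Gamma$ induces $\mathcal{A}_4$ or $\mathcal{S}_4$ on $\Sigma'$. Every subgroup of index
at most $2$ is then transitive on $\Sigma'$. Since $\Gamma$ is not transitive on $\Sigma$, it fixes
both points of $\Sigma''$. Thus $\cG$ sends $\zeta$ to $\pm\zeta$, and it acts on
$L^H=\kb(s_1/s_3,s_2/s_3,\zeta s_3)$ quasi-monomially with trivial kernel.

\subsection{The case of $M_2$ with $G$ a $2$-group}\label{subseM2}

Pass to $M_1$ and take a frame with $\iota(x_i)=1/x_i$. The Klein group $\langle s,\iota\rangle$
acts faithfully on each $\kb(x_i)$. Let $(c_{i1}:c_{i2}:c_{i3})$ be the coordinates of Lemma
\ref{lemconic} on the $i$-th line. The module $A$ is the union of $A_0=\{\pm1,\pm x_1^2\}$ and the
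three cosets
\[
O_{ij}=\{\pm x_ix_j^{\pm1}\}.
\]
The curves $u=1$, $u\in O_{ij}$, are the graphs of the four equivariant isomorphisms between the
$i$-th and $j$-th lines. So they are the curves
\begin{equation}\label{eqgraph}
(c_{i1}:c_{i2}:c_{i3})=(\pm c_{j1}:\pm c_{j2}:\pm c_{j3}).
\end{equation}

We claim that, after renumbering, $G$ fixes the index $3$ and one of the following holds:
\begin{itemize}
\item[(1)] there are two-element sets $B_i\subset O_{i3}$, $i=1,2$, such that $B_1\cup B_2$ is
$\Gamma$-stable;
\item[(2)] $G$ fixes every index and $\Gamma$ fixes an element of $O_{13}$.
\end{itemize}
Note that $\Gamma$ is a $2$-group. If $G$ interchanges $1$ and $2$, then (1) holds, because
$\Gamma$ is not transitive on $O_{13}\cup O_{23}$. Suppose that $G$ fixes every index and that (2)
fails for every numbering. We use Lemma \ref{lemA} (c). A one-dimensional summand of $A$ lies in
$A_0$, and its complement meets each $O_{ij}$ in two elements. If there is no such summand, then
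$A$ is a permutation module, which is not transitive because $\Gamma$ is trivial on $A/A_0$. So it
is a sum of two modules of dimension $2$, and it has at most one orbit of length $4$. In both
cases $\Gamma$ is intransitive on two of the cosets, which gives (1).

Put $\ell_j=c_{3j}^2$ and $z_{ij}=c_{ij}/c_{3j}$ for $i=1,2$. Then $L^H$ is the function field of
\[
\sum_j\ell_j=\sum_j\ell_jz_{1j}^2=\sum_j\ell_jz_{2j}^2=0\quad\text{in }(\bP^2)^3.
\]
By (\ref{eqgraph}), $O_{i3}$ is identified with the four points $z_i=(1:\pm1:\pm1)$.

In case (2), the point $\ell$ is a rational function of $z_2$. So $F$ is the function field of a
conic with a rational point over the function field of a form of $\bP^2$. Hence $F$ is rational.

In case (1), we may change signs so that $B_i$ consists of $(1:1:1)$ and the point obtained from
it by changing the sign of one coordinate $j=j_i$. Writing $\{a,b,j\}=\{1,2,3\}$, put
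\[
u_i^\pm=\frac{\ell_az_{ia}+\ell_bz_{ib}\pm\ell_jz_{ij}}{z_{ia}-z_{ib}},\qquad\text{so that}\quad
u_i^+u_i^-=-\ell_a\ell_b.
\]
The numerators define the tangents at the points of $B_i$, and the denominator defines the chord.
Hence $\cG$ permutes the $u_i^\pm$ up to sign, and the ratios of the $u_i^\pm$ and the $\ell_j$
generate $L^H$. If $j_1=j_2$, say both are $3$, then $\cG$ acts quasi-monomially with trivial kernel
on
\[
L^H=\kb(u_1^+/\ell_1,\ u_2^+/\ell_1,\ \ell_2/\ell_1).
\]
If $j_1\neq j_2$, say $j_i=i$, then $L^H$ is the function field of the invariant quadric
$u_1^+u_1^-+u_2^+u_2^-=\ell_3^2$. In both cases $F$ is rational by Lemma \ref{lemform}.

\subsection{The cases of $G_{7,j,2}$ and $G_{7,j,3}$}\label{subsecub}

Suppose first that $\Gamma$ fixes a point of $\Sigma$. Normalize the monomials to have the value
$1$ there. Then all the coefficients of the action are $1$.

For $M_3$, we have $x_1x_2x_3x_4=1$. Put $\zeta_i=(x_i-1)/(x_i+1)$. The relation becomes
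\[
\sum_i\zeta_i+\sum_{i<j<l}\zeta_i\zeta_j\zeta_l=0,
\]
and $\iota(\zeta_i)=-\zeta_i$. So the ratios of the $\zeta_i$ generate $L^H$. The group $\cG$
permutes these homogeneous coordinates, and $F=k(\bP^3)$.

For $M_2$, we have $T=\mathbb{G}_m^4/\mathbb{G}_m$. Thus $T/H$ birationally classifies four ordered
points of $\bP^1$ together with an unordered pair $\{0,\infty\}$. Fix four points in general
position in $\bP^2$ over the prime field. They are permuted by a group $\mathcal{S}_4$ of
projective transformations. A general configuration is the same as a conic through the four points
together with a line. Hence $F$ is the function field of a form of $\bP^1\times\bP^2$, and it is
rational.

We now show that the action is of type (E1) if $\Gamma$ has no fixed point in $\Sigma$. In this
case $\Delta$ has no fixed point either, since the sum of an orbit of odd length lies in $\Sigma$.
As $V$-modules, $M_2/2M_2$ is the augmentation ideal of $\bF_2[V]$, and $M_3/2M_3$ is the quotient of
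$\bF_2[V]$ by the norm element. Both are indecomposable. So the complement of a one-dimensional
$\Delta$-summand of $A$ could not contain $-1$, and would define a fixed point in $\Sigma$.
Therefore $A$ is a permutation module for $\Delta$.

The preimage $E$ of $V$ in $\Gamma$ is a normal $2$-subgroup on which an element of order $3$ acts
non-trivially. By Lemma \ref{lemA} (c), it is a Klein group, and its involutions are conjugate in
$\Gamma$. So $E$ permutes the basis of $A$ simply transitively. Then $M/2M$ is a cyclic $V$-module,
and $M=M_3$. The generators of the $E$-module $A$ are the eight classes $\pm x_i$, which form two
$E$-orbits. The group $\Delta$ preserves each orbit, and hence so does $\Gamma$. Choose the signs
so that $x_1,\ldots,x_4$ is one orbit. It is a basis of $A$, so $x_1x_2x_3x_4=-1$. This is (E1).

This proves Theorem \ref{thmain} for $H=\{\pm I_3\}$.

\subsection{Proof of Theorem \ref{thpm}}

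The condition is necessary by Lemma \ref{lemA} (c). For the converse, the fibre product of two
presentations (\ref{eqA}) shows that the flabby class of the kernel depends only on the module $A$.
So we may compute it over $\Gamma$. The odd part of $|\Gamma|$ divides $3$, so we need only consider
$\Delta$. If $A=P'/2P'$ is a permutation module, then the kernel $2P'$ is a permutation lattice.

Suppose that $A=\bF_2\oplus A'$. The group $\mathcal{S}_4$ acts faithfully on $M_3/2M_3$, so it
contains a Sylow $2$-subgroup of $\GL(3,\bF_2)$. Thus $A$ is a restriction of the
$\mathcal{S}_4$-module $\bF_2\oplus M_3/2M_3$. This is the module of the purely quasi-monomial action
of $G_{7,5,3}$ attached to any $\mathcal{S}_4$-extension, whose fixed field is rational by Subsection
\ref{subsecub}. Hence the flabby class is trivial.\qed

\section{The case of $2$-groups}\label{se2}

From now on $H\neq1,\{\pm I_3\}$. Let $G$ be a $2$-group. (Monomial actions of $2$-groups over
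quadratically closed fields are treated in \cite{KP10}.) There is an involution $g\neq-I_3$ of $H$
which is central in $G$. Indeed, we find one in $H\cap\mathrm{SL}(3,\bZ)$ if this group is
non-trivial, and otherwise $|H|=2$. Since the action is reduced, $g$ is central in $\cG$.

The lattice
\[
\widetilde M=\tfrac12(1+g)M\oplus\tfrac12(1-g)M
\]
contains $M$ with index at most $2$. Its summands have ranks $1$ and $2$ in some order. A finite
$2$-subgroup of $\GL(2,\bZ)$ is conjugate to a group of signed permutations. So, after passing to
$\widetilde M$, we have a frame adapted to this decomposition. If $\widetilde M=M$, then Lemma
\ref{lemCay} makes $g$ diagonal, and the reduction has a smaller kernel.

Suppose that $\widetilde M\neq M$. Then $s$ is non-trivial on both summands. The square of a lift
of $g$ fixes the variables which $g$ inverts, so it is trivial. Hence the preimage $N$ of
$\langle g\rangle$ is a Klein group. It acts faithfully on $\kb(x_i)$ exactly when $x_i$ is inverted
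by $g$ and moved by $s$. There are one or two such variables. By Lemma \ref{lemCay}, we may assume
that $N$ multiplies the other variables by signs.

\subsection{The case of two such variables}

Let them be $x_1,x_2$. Choose the lift $g$ which fixes $x_3$. It is central, and we may assume
$g(x_i)=1/x_i$ for $i=1,2$. Then $\cG$ acts on these two variables by $x_i\mapsto\pm x_j^{\pm1}$. By
\cite[Lemma 3.4]{HKY11}, the fixed field of $g$ is generated by
\[
t_1=\frac{x_1x_2+1}{x_1+x_2},\qquad t_2=\frac{x_1x_2-1}{x_1-x_2},\qquad x_3.
\]
The maps $x_1\mapsto-x_1$, $x_2\mapsto1/x_2$ and $x_1\leftrightarrow x_2$ send $(t_1,t_2)$ to
$(t_2,t_1)$, $(1/t_1,1/t_2)$ and $(t_1,-t_2)$ respectively. So $t_1,t_2,x_3$ is a frame, and $s$ is
diagonal in it. The kernel of the reduction has order at most $|H|/2$.

\subsection{The case of one such variable}

Let it be $x_3$. Suppose that an involution $h\in N$ fixes $x_1$ and $x_2$. Then $h\neq s$. So $h$ is
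unique, hence central, and it inverts $x_3$. Its fixed field has the frame $x_1,x_2,x_3+h(x_3)$, in
which $s$ is diagonal. We conclude as before.

Otherwise $N=\{1,g_1,g_2,g_3\}$, where $g_i(x_i)=-x_i$ and $g_i(x_{3-i})=x_{3-i}$ for $i=1,2$. Take
the coordinates $c_j$ of Lemma \ref{lemconic} on the third line, and put
\[
u_i=x_i\frac{c_i}{c_3},\qquad v_i=\frac1{x_i}\frac{c_i}{c_3}\qquad(i=1,2).
\]
These elements generate the fixed field of $N$ and satisfy $u_1v_1+u_2v_2=-1$. The group $\cG$
permutes them up to constants through a $2$-group. So Lemma \ref{lemQ} completes the induction step.

\section{The cases of $G_{5,j,l}$ and $G_{6,j,l}$}\label{se56}

\subsection{The case where $3$ divides $|H|$}

Let $\si\in H$ have order $3$. Choose monomials $x_i$ with $\si(x_i)=x_{i+1}$ which generate $M_1$, or
the first summand of $M_6$. In the latter case $e_3$ is a constant, and there is a further variable
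$z$. Since $\langle\si\rangle$ is normal, each element of $\cG$ acts by $x_i\mapsto cx_{\pi(i)}^{\pm1}$,
where $c$ and the sign do not depend on $i$. In the notation of Lemma \ref{lemMas}, put
\[
h_\pm=\begin{cases}a+\om^{\pm1}b,&\text{if char }k\neq3,\\ a\pm b,&\text{if char }k=3,\end{cases}
\]
where $\om$ is a primitive cube root of unity. Then $w=h_+h_-$ or $w=h_+^2$ respectively. By the
remarks after Lemma \ref{lemMas}, $\cG$ acts on $h_+,h_-$ quasi-monomially. Hence it acts
quasi-monomially on $L^{\langle\si\rangle}=\kb(h_+,h_-,e_3)$ for $M_1$, and on
$L^{\langle\si\rangle}=\kb(h_+,h_-,z)$ for $M_6$ if $\si(z)=z$.

In the remaining case char $k\neq3$, and we may assume $\si(z)=\om^{-1}z$. Put
$R_\pm=\sum\om^{\pm i}x_i$ and $\theta=R_+/R_-$. Then $\si(\theta)=\om\theta$, so
$L^{\langle\si\rangle}=\kb(h_+,h_-,\theta z)$. By (\ref{eqMas}), the map $x_i\mapsto1/x_i$ sends
$R_\pm$ to a constant multiple of $h_\mp R_\pm$. So every element of $\cG$ sends $\theta z$ to
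$\theta^{\pm1}z^{\pm1}$ times a monomial in $h_+,h_-$. The two exponents agree, because the image is
$\si$-invariant.

In all cases we obtain a reducible action with kernel $H/\langle\si\rangle$.

\subsection{The case where $3$ does not divide $|H|$}

Here $H$ centralizes the subgroup of order $3$. So $M=M_6$, and each element of $H$ acts on each
summand by a sign.

Suppose that some $g\in H$ acts as $(1,-1)$. It multiplies the monomials of the first summand by a
character of order at most $2$. This character is invariant under an element of order $3$, so it is
trivial. Replacing $z$ by $z+g(z)$, we get a reducible action with kernel $H/\langle g\rangle$.

Otherwise $H=\langle g\rangle$, where we may assume $x_1x_2x_3=1$, $g(x_i)=1/x_i$ and $g(z)=\pm z$. If
$g(z)=z$, then $L^H=\kb(s_1/s_3,s_2/s_3,z)$ by Lemma \ref{lemhex}, and $\cG$ acts on it
quasi-monomially with trivial kernel.

If $g(z)=-z$, then $\kb(z)^{\cG}\subset F$ is the function field of a unirational conic. This conic
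has a $k$-point $z^2=c^2$ with $c\neq0,\infty$. The pair of points $z=\pm c$ is $\cG$-stable, so we
may replace $z$ by $(z-c)/(z+c)$. The new action is quasi-monomial with lattice $M_6$ and kernel
$\{\pm I_3\}$. Section \ref{sepm} applies to it.

\section{The cases of $G_{7,j,1}$ and $G_{7,j,2}$}\label{se71}

For $G=G_{7,j,l}$, the assumption $H\neq1,\{\pm I_3\}$ implies $V\subset H$. Moreover $H=V$, or
$-I_3\in H$, or $\mathcal{A}_4\subset H$.

For $M=M_1$, take a frame and let $g_i\in V$ be the involution with $g_i(x_i)=\pm x_i$. The three
signs are equal, since the $g_i$ are conjugate in $\cG$. Call this sign $\ep$.

For $M=M_2$, pass to $M_1$. As in Section \ref{se2}, each involution of $V$ has two lifts of order $2$.
They are $g_i^\pm$ with $g_i^\pm(x_i)=\pm x_i$. One of the products $g_1^+g_2^+g_3^+$ and
$g_1^-g_2^-g_3^-$ is $1$, and the other is $s$. So, for one sign $\ep$, the $g_i=g_i^\ep$ form a
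normal Klein subgroup, which we denote again by $V$.

In both cases we now work on $M_1$, and we write $\widetilde H$ for the kernel. Thus
$\widetilde H=H$, or $|\widetilde H|=2|H|$ and $s\in\widetilde H$.

\subsection{The case of $\ep=1$}

Lemma \ref{lemCay} applies to all three variables and makes $V$ diagonal. So the reduction has a
smaller kernel than $H$. In the new frame, $\cG$ acts by $x_i\mapsto\pm x_j^{\pm1}$. The lattice of the
reduction contains $x_i^2$ but not $x_i$. If the new group belongs to the seventh crystal system, then
$(*)$ holds with $y_i=x_i^2$. Hence the reduction is not exceptional.

\subsection{The case of $\ep=-1$}

Now $V$ is faithful on each $\kb(x_i)$. Lemma \ref{lemconic} gives an array $(c_{ij})$ with
$\sum_jc_{ij}^2=0$, in which $g_j$ changes the sign of the $j$-th column. Let $\Omega_0$ be the group
of sign changes of the entries, modulo sign changes of whole rows. Then $\cG$ acts on the array
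through $\Omega=\Omega_0\rtimes\langle\si,\be\rangle$, where
\[
\si:c_{ij}\mapsto c_{i+1,j+1},\qquad\be:c_{ij}\mapsto c_{-i,-j}.
\]
Let $t_a$ change the signs of the entries $c_{i,i+a}$, and let $t_a'$ change the signs of the entries
$c_{i,a-i}$. Then
\[
\Omega_0/V=U_0\times U_1,\qquad U_0=\{1,t_0,t_1,t_2\},\qquad U_1=\{1,t_0',t_1',t_2'\}.
\]
The element $\si$ centralizes $U_0$ and permutes the $t_a'$ cyclically. The element $\be$ fixes $t_0$
and interchanges $t_1,t_2$. Put
\[
p_i=\sqrt{-1}\,\frac{c_{i+1,i+2}}{c_{i+1,i+1}},\qquad
q_i=\sqrt{-1}\,\frac{c_{i+2,i+1}}{c_{i+2,i+2}},\qquad b_i=p_iq_i.
\]
The $p_i,q_i$ generate $L$ and satisfy
\begin{equation}\label{eqpq}
p_{i+1}^2+q_i^2=1.
\end{equation}
The involution $g_j$ changes the signs of the pairs $(p_i,q_i)$ with $i\neq j$. The element $t_1$
changes the signs of all the $p_i$, the element $t_2$ those of all the $q_i$, and $t_0=t_1t_2$. Further
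$\si$ shifts the indices, and $\be$ interchanges $p_i$ and $q_{-i}$. An element of $\cG$ acts on the
$p_i,q_i$ as its image in $\Omega$ does, multiplied by $t_0$ if it moves $\sqrt{-1}$.

If the image of $\cG$ in $\Omega/V$ centralizes $t_1$ or $t_2$, then it induces no transposition. In
that case we may renumber the columns cyclically so that this element becomes $t_0$.

\subsubsection*{Case 1: $s\in\widetilde H$ or $-I_3\in H$}
Then $\widetilde H$ contains an element of $\Omega_0\setminus V$ which is central in $\cG$. Its class is
fixed by an element of order $3$, so it lies in $U_0$, and we may assume that it is $t_0$. The fixed
field of $\langle V,t_0\rangle$ is generated by the $r_i=p_i/q_i$. Indeed, (\ref{eqpq}) is the linear
system $r_{i+1}^2q_{i+1}^2+q_i^2=1$ for the $q_i^2$, with determinant $1+r_1^2r_2^2r_3^2$
(cf.\ \cite[Subsection 12.3]{HKY11}).

The $r_i$ form a frame, and the new kernel has order at most $|H|/4$. This kernel has order at most $2$
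or permutes the $r_i$ cyclically. So the reduction is not exceptional.

\subsubsection*{Case 2: $\widetilde H=H\supset\mathcal{A}_4$}
By Sylow's theorem we may change the signs of the $c_{ij}$ so that $\si\in H$. Then the image of $\cG$
in $\Omega/V$ normalizes $\langle\si\rangle$, so it lies in $\langle U_0,\si,\be\rangle$. Put
\[
d_i=b_{i+1}-b_i,\qquad C=\tfrac12\sum d_i^2,\qquad\Phi(f_i)=\frac1C\sum d_if_i
\]
for a triple $(f_i)$, and define
\[
(\xi,\eta,\la,\mu)=\Phi(W_i),\qquad
W_i=(p_iq_{i+1}q_{i+2},\ p_iq_{i+1}p_{i+2},\ q_{i+1}^2,\ p_i^2).
\]
These four functions are invariant under $\mathcal{A}_4=\langle V,\si\rangle$, and
\[
t_1:(\xi,\eta,\la,\mu)\mapsto(\xi,-\eta,-\la,-\mu),\qquad
\be:(\xi,\eta,\la,\mu)\mapsto-(\eta,\xi,\mu,\la).
\]
So Lemma \ref{lemQ} with $N=\mathcal{A}_4$ and the next lemma complete the induction step.

\begin{lemma}\label{lemsphere}
We have $\xi^2+\eta^2+\la^2+\mu^2=1$ and $L^{\mathcal{A}_4}=\kb(\xi,\eta,\la,\mu)$.
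\end{lemma}
\begin{proof}
{\it Step 1: the relation.} Write $|W|^2$ for the sum of the squares of the coordinates. Expanding with
(\ref{eqpq}), we get $|W_i-W_{i+1}|^2=d_i^2+d_{i+2}R_i$, where
\[
R_i=(p_i^2-p_{i+1}^2-p_{i+2}^2)(b_i+b_{i+2})+2p_i^2b_{i+1}.
\]
We have $\sum d_i=0$ and $\sum R_i=0$. Hence
\[
\Bigl|\sum d_iW_i\Bigr|^2=-\sum d_id_{i+1}|W_i-W_{i+1}|^2=-\sum d_i^3d_{i+1}=C^2.
\]

{\it Step 2: independence.} At the point $p=(1,1,0)$, $q=(0,1,0)$ we have $C=1$, and $q_1,p_3,q_3$ are
local parameters. To the first order, $(\xi,\eta,\mu)=(q_3,\,p_3-q_3,\,-q_1)$. So the map to the quadric
is dominant, and $\la,\mu,\xi/\eta$ are algebraically independent.

{\it Step 3: a curve of degree at most $16$.} The triples $(1)$, $(b_i)$, $(b_{i+1})$ are linearly
independent. The map $\Phi$ takes the values $0,-1,1,0$ on $(1)$, $(b_i)$, $(b_{i+1})$, $(b_{i+2})$.
Together with (\ref{eqpq}), this shows that
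\begin{equation}\label{eqfour}
q_i^2-\la b_i-\mu b_{i+1}\quad\text{and}\quad p_i^2+\la b_{i-1}+\mu b_i\quad\text{do not depend on }i.
\end{equation}
These conditions define four quadrics in $\bP^5$ over $\kappa=\kb(\la,\mu)$. Consider the open subset of
their intersection where $C\neq0$ and $p_{i+1}^2+q_i^2\neq0$. It is the generic fibre of $(\la,\mu)$ on an
open subset of $T/\langle t_0\rangle$. So its closure $Z$ is a component of the intersection, and is a
curve with function field $L_0=L^{\langle t_0\rangle}$. By B\'ezout's theorem, $\deg Z\leq16$.

{\it Step 4: $\xi$ and $\eta$ are sections of $\mathcal{O}(1)$ on the normalization of $Z$.} Let
$\mathcal{O}$ be a discrete valuation ring of $L_0/\kappa$. Divide the six coordinates $p_i,q_i$ by a
suitable one of them, so that all lie in $\mathcal{O}$ and one is $1$. Then $\la,\mu$ are unchanged, and
$\xi,\eta$ are divided by the same coordinate. We must show that now $\xi,\eta\in\mathcal{O}$.

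Let $\mathcal{L}\subset\mathcal{O}^3$ be the submodule spanned by $(1)$, $(b_i)$, $(b_{i+1})$. It is stable
under the shift, and $\Phi(\mathcal{L})\subset\mathcal{O}$. It contains $(p_i^2)$ and $(q_i^2)$ by
(\ref{eqfour}). Put $f_i=b_{i+1}b_{i+2}$. Then $(b_i^2)\equiv(f_i)$ modulo $\mathcal{L}$. So
$b_i^2=p_i^2q_i^2$ and (\ref{eqfour}) give
\[
\bigl((1+2\la\mu)f_i+\la^2f_{i+1}+\mu^2f_{i+2}\bigr)_i\in\mathcal{L}.
\]
The circulant matrix occurring here is invertible over $\kappa$. Hence $(f_i)\in\mathcal{L}$, and
$\mathcal{L}$ is a subring of $\mathcal{O}^3$. It follows that $\xi$ and $\eta$ become integral when
multiplied by $p_1p_2p_3$ or by $q_1q_2q_3$. They also become integral when multiplied by $C$.

It suffices to show that one of these three elements is a unit. Suppose that $C$ is not. Then neither is
$d_1d_2d_3=\pm C\,\Phi(b_{i+2}^2)$. So some $d_i$ vanishes in the residue field, and then all do, because
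$C$ vanishes there. By (\ref{eqfour}), the residues of $p_i^2$ and of $q_i^2$ do not depend on $i$. One
coordinate is $1$, so $p_1p_2p_3$ or $q_1q_2q_3$ is a unit.

{\it Step 5.} By Steps 2 to 4, $[L_0:\kappa(\xi/\eta)]\leq16$. The group $\mathcal{A}_4$ acts faithfully on
$L_0$ and fixes $\kappa(\xi/\eta)$, so this degree is $12$. As $\xi\notin L_0$, we get
$[L:\kappa(\xi,\eta)]\leq12$, which proves the lemma.
\end{proof}

\begin{remark}\label{remA4}
For a monomial action of $G_{7,1,1}$, the field $F$ is unirational over $k$. If $\ep=-1$, it is rational by
Lemmas \ref{lemsphere} and \ref{lemform}. The case $\ep=1$ is \cite[Theorem 1.7 (i)]{HKY11}. Thus Theorem
\ref{thHKY} also holds for $G_{7,1,1}$.
\end{remark}

\subsubsection*{Case 3: $\widetilde H=H=V$}
Let $\Gamma'$ be the image of $\cG$ in $\Omega/V$. After changing signs we may assume $\si\in\Gamma'$. Put
$U=\Gamma'\cap(U_0\times U_1)$. We claim that $U$ contains at most one of the six elements $t_a,t_a'$.

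Replace $k$ by the finite extension corresponding to $U$. The class $\rho(F)$ stays invertible. Choose
coordinates $y_i$ on the three lines with $g_1(y_i)=-y_i$ and $g_2(y_i)=1/y_i$. After dividing by $g_1$, we
are in the situation of Subsection \ref{subseM2}. Each of the six elements acts differently on any two
rows, so it fixes none of the twelve curves (\ref{eqgraph}). Thus these elements act on $A$ as distinct
involutions with the fixed plane $A_0$. The claim follows from Lemma \ref{lemA} (a).

Since $U$ is $\si$-stable, it is trivial or equal to some $\langle t_a\rangle$. So $\langle\si\rangle$ is
characteristic in the normal subgroup $U\times\langle\si\rangle$ of $\Gamma'$, and
$\Gamma'\subset\langle U_0,\si,\be\rangle$. After renumbering the columns if necessary,
$U\subset\langle t_0\rangle$. Hence $\Gamma'=\langle\si,t_1\be\rangle$ or
$\Gamma'\subset\langle t_0,\si,\be\rangle$. The first case is (E2). In the second case put
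\begin{gather*}
n_i=p_{i+1}p_{i+2}+q_{i+1}q_{i+2}+p_{i+1}q_{i+2},\\
w_i=(P_i,Q_i)=\Bigl(\frac{p_i(1+b_{i+1})}{n_i},\ \frac{q_i(1+b_{i+2})}{n_i}\Bigr).
\end{gather*}
These vectors are $V$-invariant. The element $t_0$ changes their signs, $\si$ shifts them, and $\be$
interchanges $P_i$ and $Q_{-i}$. Expanding with (\ref{eqpq}), we get
\begin{gather*}
S_i:=P_{i+1}P_{i+2}+Q_{i+1}Q_{i+2}=\frac{(1+b_i)n_i}{n_{i+1}n_{i+2}},\\
P_iP_{i+1}+Q_iQ_{i+1}+Q_iP_{i+1}-P_iQ_{i+1}=1.
\end{gather*}
The first identity gives $b_i=P_iQ_i/(S_{i+1}S_{i+2})$. So the field generated by the $P_i,Q_i$ contains the
$b_i$, and hence the $r_i=p_i/q_i$. By Case 1 it contains $L^{\langle V,t_0\rangle}$. It is not fixed by
$t_0$, so it equals $L^V$.

On the curve where $(p_i,q_i)=(p,q)$ for all $i$, we have $w_i=(p,q)$. Thus Lemma \ref{lemKP} applies to
the bilinear form in the second identity, and $F$ is rational over $k$.

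\section{The case of $G_{7,j,3}$}\label{se73}

As in Section \ref{se71}, we have $V\subset H$. Choose a $V$-orbit of monomials $x_1,\ldots,x_4$ which
represents the standard generators of $M_3$, scaled so that $x_1x_2x_3x_4=1$. Since $V$ is normal, each
element of $\cG$ acts by $x_i\mapsto cx_{\pi(i)}^{\pm1}$ with $c^4=1$, where $c$ and the sign do not depend
on $i$. By \cite[Lemma 3.8 and Section 14]{HKY11}, $L^V=\kb(v_1,v_2,v_3)$, where the $v_i$ are the three
conjugates of
\[
\frac{x_1+x_2-x_3-x_4}{x_1x_2-x_3x_4}
\]
under $\mathcal{S}_4$. Moreover $x_i\mapsto1/x_i$ interchanges $v_i$ and
\[
v_i'=\frac{-v_i+v_{i+1}+v_{i+2}}{v_{i+1}v_{i+2}}.
\]
We observe that
\begin{equation}\label{eqvv}
v_iv_j'+v_jv_i'=2\qquad(i\neq j).
\end{equation}
The group $\cG$ acts on the vectors $(v_i,v_i')$ by composites of permutations of the indices, the
interchange $v\leftrightarrow v'$, and the maps $(v,v')\mapsto(v/c,cv')$.

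\subsection{The case of $H=V$}

By (\ref{eqvv}), Lemma \ref{lemKP} applies to $w_i=(v_i,v_i')$. The conic is the curve $v_1=v_2=v_3$. So $F$
is rational over $k$.

\subsection{The case of $-I_3\in H$}

After replacing $(v,v')$ by $(cv,v'/c)$ for a suitable $c$, the central element $-I_3$ interchanges $v_i$ and
$v_i'$. Put $y_i=v_i+v_i'$ and $z_i=v_i-v_i'$. Then (\ref{eqvv}) reads $z_iz_j=y_iy_j-4$ for $i\neq j$. So the
fixed field of $\langle V,-I_3\rangle$ is $\kb(y_1,y_2,y_3)$. The group $\cG$ permutes the $y_i$ up to sign.
This is a reducible action with a smaller kernel.

\subsection{The case of $\mathcal{A}_4\subset H$}

An element of order $3$ of $H$ has $c=1$, so $H$ contains $\si:v_i\mapsto v_{i+1}$. Write $\equiv$ for the
equality of two triples up to a constant triple. Define $\si$-invariants $\al,\be,\al',\be'$ by
\begin{align*}
\phi_i:=v_{i+1}v_{i+2}'-1&\equiv\al v_{i+1}-\be v_{i+2},\\
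-\phi_i=v_{i+1}'v_{i+2}-1&\equiv\al'v_{i+1}'-\be'v_{i+2}'.
\end{align*}
A transposition interchanges $\al$ with $\be$ and $\al'$ with $\be'$. The map $v\leftrightarrow v'$ interchanges
$\al$ with $\al'$ and $\be$ with $\be'$. The four functions are homogeneous in $v$. So $\cG$ permutes them up
to constants through a $2$-group.

\begin{lemma}\label{lemF23}
We have $\al\be'+\al'\be=2$ and $L^{\mathcal{A}_4}=\kb(\al,\be,\al',\be')$.
\end{lemma}
\begin{proof}
Let $a,b,w,e_1,e_3$ be the functions of Lemma \ref{lemMas} for the variables $v_i$, and write $X=v_{i+1}$,
$Y=v_{i+2}$. By (\ref{eqMas}),
\begin{gather*}
XY\equiv aX+bY,\\
X^2\equiv(e_1-b)X+(a-b)Y,\qquad Y^2\equiv(b-a)X+(e_1-a)Y.
\end{gather*}
From $e_3\phi_i=XY(X-Y)=(aX+bY-w)(X-Y)$ we get
\[
\al=\frac{ae_1-2w}{e_3},\qquad\be=\frac{be_1-2w}{e_3},\qquad\text{and so}\quad\al b+\be a=2.
\]
Put $D=e_1^2-2(a+b)e_1+4w$. From $e_3v_i'=e_1v_i-2v_i^2$ we get
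\begin{align*}
av_{i+1}'-bv_{i+2}'+\phi_i&\equiv\frac{2(b-a)}{e_3}(aX+bY),\\
\al v_{i+1}'+\be v_{i+2}'&\equiv-\frac{D}{e_3^2}(aX+bY).
\end{align*}
Hence
\[
\al'=a-\theta\al,\qquad\be'=b+\theta\be,\qquad\text{where}\quad
\theta=\frac{2(a-b)e_3}{D}=\frac{\al b-\be a}{\al^2-\al\be+\be^2}.
\]
This gives $\al\be'+\al'\be=2$ and $\al\be'-\al'\be=(\al^2+\al\be+\be^2)\theta$. So the field
$\kb(\al,\be,\al',\be')$ contains $\theta$, and therefore $a$ and $b$. It contains $e_1$, because
$\al/\be=(ae_1-2w)/(be_1-2w)$. Lemma \ref{lemMas} finishes the proof.
\end{proof}

Now Lemma \ref{lemQ} applies with $N=\mathcal{A}_4$. This completes the induction and the proof of Theorem
\ref{thmain}.

\begin{thebibliography}{BBNWZ78}
\bibitem[BBNWZ78]{BBNWZ78} H. Brown, R. B\"ulow, J. Neub\"user, H. Wondratschek, H. Zassenhaus,
{\it Crystallographic Groups of Four-Dimensional Space}, John Wiley, New York, 1978.
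\bibitem[CS77]{CS77} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, {\it La $R$-\'equivalence sur les tores},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977) 175--229.
\bibitem[EM75]{EM75} S. Endo, T. Miyata, {\it On a classification of the function fields of algebraic
tori}, Nagoya Math. J. \textbf{56} (1975) 85--104.
\bibitem[HKK14]{HKK14} A. Hoshi, M. Kang, H. Kitayama, {\it Quasi-monomial actions and some
$4$-dimensional rationality problems}, J. Algebra \textbf{403} (2014) 363--400.
\bibitem[HK20]{HK20} A. Hoshi, H. Kitayama, {\it Three-dimensional purely quasi-monomial actions},
Kyoto J. Math. \textbf{60} (2020) 335--377.
\bibitem[HK]{HK} A. Hoshi, H. Kitayama, {\it Rationality problem of two-dimensional quasi-monomial group
actions}, arXiv:2012.12046.
\bibitem[HKY11]{HKY11} A. Hoshi, H. Kitayama, A. Yamasaki, {\it Rationality problem of three-dimensional
monomial group actions}, J. Algebra \textbf{341} (2011) 45--108. Numbering as in arXiv:0912.5259.
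\bibitem[HY17]{HY17} A. Hoshi, A. Yamasaki, {\it Rationality problem for algebraic tori},
Mem. Amer. Math. Soc. \textbf{248} (2017), no. 1176.
\bibitem[KP10]{KP10} M. Kang, Y. G. Prokhorov, {\it Rationality of three-dimensional quotients by monomial
actions}, J. Algebra \textbf{324} (2010) 2166--2197.
\bibitem[Kun87]{Kun87} B. \`E. Kunyavski\u\i, {\it Three-dimensional algebraic tori}, Investigations in
number theory, Saratov, 1987, 90--111. English translation: Selecta Math. Soviet. \textbf{9} (1990) 1--21.
\bibitem[KuP]{KuP} A. Kuznetsov, Y. Prokhorov, {\it Rationality over non-closed fields of Fano threefolds
with higher geometric Picard rank}, arXiv:2103.02934.
\bibitem[Lor05]{Lor05} M. Lorenz, {\it Multiplicative Invariant Theory}, Encyclopaedia Math. Sci.
\textbf{135}, Springer, Berlin, 2005.
\bibitem[Mas55]{Mas55} K. Masuda, {\it On a problem of Chevalley}, Nagoya Math. J. \textbf{8} (1955) 59--63.
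\bibitem[Sal84]{Sal84} D. J. Saltman, {\it Retract rational fields and cyclic Galois extensions},
Israel J. Math. \textbf{47} (1984) 165--215.
\bibitem[Sal00]{Sal00} D. J. Saltman, {\it A nonrational field, answering a question of Hajja}, Algebra and
number theory, Lecture Notes in Pure and Appl. Math. \textbf{208}, Dekker, New York, 2000, 263--271.
\bibitem[Yam12]{Yam12} A. Yamasaki, {\it Negative solutions to three-dimensional monomial Noether problem},
J. Algebra \textbf{370} (2012) 46--78.
\end{thebibliography}
\end{document}
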